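\documentclass{amsart}
\usepackage{a4wide,amssymb}

\let\le\leqslant
\let\ge\geqslant
\let\eps\varepsilon
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\fa{{\mathfrak a}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fl{{\mathfrak l}}
\def\fn{{\mathfrak n}}
\def\fq{{\mathfrak q}}
\def\fu{{\mathfrak u}}
\def\fv{{\mathfrak v}}
\def\fz{{\mathfrak z}}
\def\fL{{\mathfrak L}}
\def\bG{{\mathbf G}}
\def\cB{{\mathcal B}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{On extremal automorphisms of simple Lie algebras}
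\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{} In \cite{ekv}, A.~Elashvili, V.~Kac and E.~Vinberg classified the exceptional pairs $(m,e)$ of Kac and Wakimoto \cite{kw}, and found that each $m$ admits at most one exceptional nilpotent orbit. Their result rests on a lower bound for the dimension of the centralizer of $e$. They noticed that it resembles a theorem of Serre on automorphisms of finite order, but proved it only type by type.

We show that the two bounds and the uniqueness are cases of one theorem on all automorphisms of a simple Lie algebra, inner or outer, semisimple or not. The theorem also determines all cases of equality, and its proof uses no classification. We then deduce a version in positive characteristic.

\subsection{} Let $\g$ be a simple complex Lie algebra of rank $n$ and $G$ its adjoint group. Fix a pinning, with maximal torus $T$ and Weyl group $W$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. Let $\chi=(f_1,\dots,f_n)$ be homogeneous basic invariants of $G$ in $\C[\g]$, of degrees $d_1,\dots,d_n$.

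Let $\tau$ be a diagram automorphism of order $r$, possibly $\tau=1$. Put
$$
T_0=T^\tau,\qquad \fa=\mathrm{Lie}\,T_0,\qquad W_0=W^\tau,\qquad S=\C[\fa].
$$
Throughout, $m$ is a positive multiple of $r$. Set
$$
\sigma_m=\tau\exp(2\pi i\rho^\vee/m),\qquad d(m)=\dim\g^{\sigma_m}.
$$
Let $\Delta_m\in S$ be the product of the positive roots of $\g^{\sigma_m}$, and let $E_m$ be the span of $W_0\Delta_m$. For $\tau=1$,
$$
\Delta_m=\prod_{\alpha>0,\ m\mid\hgt\alpha}\alpha,\qquad
d(m)=\sum_{i=1}^n\bigl(2\lceil d_i/m\rceil-1\bigr).
$$

Let us recall the results of \cite{ekv}, where $\tau=1$. For a nilpotent $e$, let $\fl(e)$ be a minimal Levi subalgebra containing $e$, and let $h(e)$ be the largest Coxeter number of its simple factors ($h(0)=1$). Serre's theorem says that $\dim\g^\sigma\ge d(m)$ if $\sigma\in G$ and $\sigma^m=1$. The nilpotent analogue says that $\dim\g^e\ge d(m)$ if $h(e)\le m$. The pair $(m,e)$ is \emph{exceptional} if $h(e)\le m$ and $\dim\g^e=d(m)$.

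\subsection{} Consider an automorphism $a=\sigma\exp(\ad e)\in G\tau$, where $\sigma$ has finite order and $e\in\g^\sigma$ is nilpotent. We write $a=(\sigma,e)$. Let $H$ be the identity component of $G^\sigma$, and let $\g_c$ be the eigenspace of $\sigma$ with eigenvalue $e^{2\pi ic}$. A \emph{perturbation} of $a$ is a Puiseux series
$$
\gamma=\sum_{c\ge0}t^cy_c,\qquad y_c\in\g_c,\quad y_0\in\overline{\Ad(H)e}.
$$
We write $a\preceq a'$ if for every regular semisimple perturbation $\gamma$ of $a$ there is a perturbation $\gamma'$ of $a'$ with $\chi(\gamma)=\chi(\gamma')$. This relation is transitive.

\begin{definition}
The automorphism $a$ has \emph{level at most $m$} if $\val f_i(\gamma)\ge d_i/m$ for all $i$ and all perturbations $\gamma$ of $a$. Here $\val$ is the $t$-adic valuation. The pair $(m,a)$ is \emph{extremal} if, in addition, $\dim\g^a=d(m)$.
\end{definition}

If $\sigma^m=1$, the perturbations of $(\sigma,0)$ are divisible by $t^{1/m}$, so $(\sigma,0)$ has level at most $m$. We shall see that $(1,e)$ has level at most $h(e)$.

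\subsection{} After conjugation, $\sigma\in\tau T_0$. Then $T_0$ is a maximal torus of $H$, and the Weyl group of $H$ lies in $W_0$. Let $\fu_H$ be the nilradical of a Borel subalgebra of $\g^\sigma$ containing $\fa$. A closed $T_0$-stable subvariety $C\subset\fu_H$ has an equivariant class $[C]\in S$, of degree equal to its codimension. Define
\begin{itemize}
\item $E(a)$ as the span of the $W_0$-translates of the classes of the irreducible components of $\overline{\Ad(H)e\cap\fu_H}$;
\item $J(a)$ as the ideal generated by the $W_0$-translates of the classes of all closed $T_0$-stable subvarieties of $\overline{\Ad(H)e}\cap\fu_H$.
\end{itemize}
The $W_0$-module $E(a)$ is irreducible: it is the truncated induction of the Springer representation of $e$. For $\tau=1$, the fibres of $a\mapsto E(a)$ are Lusztig's strata \cite{lstr}. Note that $E(\sigma_m,0)=E_m$ and $J(\sigma_m,0)=SE_m$.

Let $\cB_e$ be the Springer fibre of $e$ in the flag variety of $H$. Chern classes of line bundles give a homomorphism $S\to H^*(\cB_e)$.

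\begin{theorem}\label{t1}
For $a=(\sigma,e)$ and $a'=(\sigma',e')$ in $G\tau$, the following are equivalent:
\begin{itemize}
\item[(i)] $a\preceq a'$;
\item[(ii)] $E(a)\subset J(a')$;
\item[(iii)] the image of $J(a')$ in $H^*(\cB_e)$ is not zero.
\end{itemize}
If they hold, then $\dim\g^a\ge\dim\g^{a'}$, with equality if and only if $E(a)=E(a')$.
\end{theorem}

\subsection{} Taking $a'=(\sigma_m,0)$ leads to our main result.

\begin{theorem}\label{t2}
An automorphism $a\in G\tau$ has level at most $m$ if and only if $E(a)\subset SE_m$. In this case
$$
\dim\g^a\ge d(m).
$$
A pair $(m,a)$ is extremal if and only if $E(a)\simeq E_m$. Thus, for every $m$, the extremal automorphisms form exactly one fibre of the map $a\mapsto E(a)$.
\end{theorem}

It is no restriction that $\sigma$ has finite order. Indeed, $E(a)$ and $\dim\g^a$ depend only on $H$ and $e$, and every element of $\tau T_0$ has the same fixed subalgebra as some element of finite order in $\tau T_0$.

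Already for $e=0$, the hypothesis is weaker than a bound on the order of $\sigma$. In type G$_2$, the ideal $SE_2$ contains all cubic forms. So the automorphism of order $3$ fixing $\mathfrak{sl}_3$ has level at most $2$.

\subsection{} For a nilpotent $e$ in a reductive Lie algebra, take an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fl(e)$. Denote by $2c(e)-2$ the largest eigenvalue of $\ad h$ on $\fl(e)$. The element $e$ is distinguished in $\fl(e)$, so its Dynkin labels there are $0$ or $2$. Hence $c(e)$ is an integer and $c(e)\le h(e)$.

\begin{theorem}\label{t3}
Let $\tau=1$. For every $m$ there is a unique nilpotent orbit $\cO_m$ whose elements $e$ give extremal pairs $(m,(1,e))$. For a nilpotent $e\in\g$, the following are equivalent:
\begin{itemize}
\item[(i)] $e\in\overline{\cO_m}$;
\item[(ii)] each $f_i$ vanishes at $e$ to order at least $d_i/m$, that is, $(1,e)$ has level at most $m$;
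\item[(iii)] $c(e)\le m$.
\end{itemize}
\end{theorem}

In particular, $h(e)\le m$ implies $\dim\g^e\ge d(m)$. The pair $(m,e)$ is exceptional exactly when $e\in\cO_m$ and $h(e)\le m$. This gives Theorem 2 and the uniqueness in Theorem 3 of \cite{ekv} without classification.

The hypotheses on $\sigma$ and on $e$ can be combined as follows, for any $\tau$.

\begin{corollary}\label{c1}
Let $a=(\sigma,e)\in G\tau$. Suppose that $\sigma^k=1$, that $c(e)\le q$ in $\g^\sigma$, and that $k$ and $q$ are coprime. Then $a$ has level at most $kq$. Hence $\dim\g^a\ge d(kq)$, with equality if and only if $E(a)=E_{kq}$.
\end{corollary}

Coprimality cannot be dropped. In E$_8$, let $\sigma$ be the involution fixing D$_8$, and let $e$ be principal in D$_8$. Then $c(e)=14$, but $\dim\g^a=8<10=d(28)$.

\begin{corollary}\label{c2}
If $e\in\cO_m$, in particular if $(m,e)$ is exceptional, then $f_i$ vanishes at $e$ to order exactly $\lceil d_i/m\rceil$. Moreover, $\mathrm{Sym}(\g^e)^{\g^e}$ is a polynomial algebra, over which $\mathrm{Sym}(\g^e)$ is free.
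\end{corollary}

\subsection{} Let $F$ be an algebraically closed field of characteristic $p>0$, and let $G_F$ be the adjoint group over $F$ of the same type as $G$. Assume that $p\nmid r$; for $\tau=1$ this allows every $p$. Let $g=su\in G_F\tau$ be a Jordan decomposition. Let $E(g)$ be the truncated induction to $W_0$ of the Springer representation of $u$ in the connected centralizer of $s$.

\begin{theorem}\label{t4}
Suppose that $g^m=1$, or that $\tau=1$ and $g$ is a unipotent element of a Levi subgroup whose simple factors have Coxeter numbers at most $m$. Then the centralizer $Z(g)$ of $g$ in $G_F$ satisfies
$$
\dim Z(g)\ge d(m),
$$
with equality if and only if $E(g)\simeq E_m$. In particular, at most one unipotent class satisfying the hypothesis gives equality.
\end{theorem}

Unlike Theorems \ref{t1}--\ref{t3}, Theorem \ref{t4} and Corollary \ref{c2} use published results that were checked case by case. We do not treat outer automorphisms when $p\mid r$.

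\subsection{} Let us say what was known. By \cite[\S2.1]{syz}, $c(e)\le m$ is equivalent to $(\ad e)^{2m}=0$. The irreducibility of this variety was proved type by type in \cite{vigre}, and Arakawa \cite{ara} related it to exceptional pairs. So the orbits $\cO_m$ are known, and Theorem \ref{t3} mainly supplies a uniform proof. The automorphisms $\sigma_m$ and their fixed subalgebras were studied by Panyushev \cite{pan}. Equality in Serre's theorem is examined in \cite{npp} when $m$ divides the Coxeter number. For $\tau=1$ and $g^m=1$, the inequality in Theorem \ref{t4} is due to Lawther \cite{law}; we add the case of equality and the outer automorphisms.

Perturbations of nilpotent elements go back to Kazhdan and Lusztig \cite{kl}. Yun \cite{yun} proved that a generic perturbation determines the orbit. Chua \cite{ch1,ch2} related the parahoric version of this construction, for $\tau=1$, to truncated induction. The equality case of Theorem \ref{t1} for $\tau=1$ is close to this work. To our knowledge, the criteria (ii) and (iii) of Theorem \ref{t1}, its outer case, and Theorem \ref{t2} in this generality are new.

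The degeneration in Section 3 adapts the specialization argument for the Steinberg variety \cite{cg}. The use of the Weyl denominator in Section 5 is modelled on Serre's proof in \cite{ekv}.

\section{Perturbations and loop algebras}

\subsection{} Put $b(a)=\dim\cB_e$, so that $\dim\g^a=\dim\fa+2b(a)$. We use the following standard facts.
\begin{itemize}
\item[(F1)] The variety $\Ad(H)e\cap\fu_H$ has pure codimension $b(a)$ in $\fu_H$. The classes of the closures of its components (the orbital varieties) span the Springer representation of $e$ \cite{jos,hot}.
\item[(F2)] This representation occurs once in degree $b(a)$ of $S$, and in no lower degree \cite{bm}. Hence $E(a)$ is irreducible and has the same property with respect to $W_0$ \cite[5.2.6]{gp}.
\item[(F3)] The map $S\to H^*(\cB_e)$ is non-zero on $E(a)$.
\end{itemize}
To see (F3), note that the map is equivariant for the Weyl group of $H$. It is non-zero on the top power of an ample class. Its image in top degree is invariant under the centralizer of $e$, so this image is the Springer representation. Now apply (F2).

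By (F1), applied also to the smaller orbits, $J(a)$ vanishes in degrees below $b(a)$ and equals $E(a)$ in degree $b(a)$.

We write $A(Y)$ for the $T_0$-equivariant Chow group of $Y$ with complex coefficients. It is generated over $S$ by the classes of $T_0$-stable subvarieties \cite[2.1]{bri}. A proper surjective map induces a surjection of these groups. For a $T_0$-module $M$ one has $A(M)=S$. If $Y\subset M$ is closed and stable, the image of $A(Y)$ in $S$ maps to zero in $H^*_{T_0}(M\setminus Y)$.

\subsection{} Let $\fL$ be the algebra of Laurent series $\sum t^cy_c$, $c\in\frac1r\Z$, with $\tau y_c=e^{2\pi ic}y_c$. It is the Lie algebra of a quasi-split adjoint group over $\C((t))$, whose group of points we denote by $\bG$. See \cite[Ch.~8]{kac} and \cite{pr} for the facts below.

The algebra $\fL$ is a completed sum of finite-dimensional spaces $\fL_\psi$. Here $\psi=\alpha+c$, with $\alpha$ a weight of $\fa$ (possibly zero), is viewed as an affine function on $\fa$. For a rational point $y\in\fa$, the derivation
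$$
D_y=t\frac d{dt}+\ad y
$$
acts on $\fL_\psi$ by $\psi(y)$. Let $\fh_y$ and $V_y$ be the sums of the $\fL_\psi$ with $\psi(y)=0$ and with $\psi(y)>0$. Let $P_y$ be the parahoric subgroup with Lie algebra $\fh_y\oplus V_y$, and $H_y$ its Levi factor. The group $P_y$ fixes $D_y$ modulo $V_y$.

Choose a rational point $o$ inside the standard alcove. Put $I=P_o$, $\fn=V_o$ and $\fu_y=\fn\cap\fh_y$. We write $\psi>0$ if $\psi(o)>0$. The extended affine Weyl group $\widetilde W$ acts on $\fa$, and its linear parts form $W_0$.

Let $\sigma=\tau\exp(2\pi ix)$ with $x$ rational. The map $\Ad(t^x)$ preserves $\chi$. It carries $\fL$ onto the algebra of Laurent series $\sum t^cy_c$ with $y_c\in\g_c$, and identifies $H_x$ with $H$. So the perturbations of $(\sigma,e)$ are identified with the elements of
$$
R=\overline{\Ad(H_x)e}+V_x .
$$
Every $\sigma$ of finite order in $G\tau$ is $G$-conjugate to one for which $x$ lies in the closed standard alcove. In that case $I\subset P_x$ and $\fn=\fu_x\oplus V_x$.

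\begin{lemma}\label{conj}
Regular semisimple elements of $\fL$ with the same value of $\chi$ are $\bG$-conjugate.
\end{lemma}

\begin{proof}
The transporter is a torsor under a torus over $\C((t))$. Such torsors are trivial, since this field has cohomological dimension one.
\end{proof}

\section{Proof of Theorem \ref{t1}}

\subsection{} Represent $a$ and $a'$ by points $x$ and $x'$ of the closed standard alcove, with corresponding sets $R$ and $R'$. The set $R'$ is $P_{x'}$-stable. For a point $z=gP_{x'}$ of the partial affine flag variety $\bG/P_{x'}$, put
$$
R'_z=\Ad(g)R',\qquad V_z=\Ad(g)V_{x'},\qquad D_z=gD_{x'}g^{-1}\bmod V_z .
$$
These are well defined and depend algebraically on $z$.

Let $X\subset\bG/P_{x'}$ be a closed union of finitely many $I$-orbits. It is a projective variety. Let $\fk$ be the sum of the $\fL_\psi$ with $\psi(x)>N$, where $N>0$ is so large that $\fk\subset V_z$ for all $z\in X$. This subspace is $P_x$-stable. Put $\bar\fn=\fn/\fk$ and
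$$
Z_X=\{(z,\gamma)\in X\times\bar\fn:\ \gamma\in R'_z\}.
$$
The projection $\pi:X\times\bar\fn\to\bar\fn$ is proper, so $Y_X=\pi(Z_X)$ is closed. It is also $I$-stable. Let $J_X$ be the image of
$$
\pi_*:A(Z_X)\to A(\bar\fn)=S.
$$
It is an ideal, does not depend on $N$, and grows with $X$.

\begin{proposition}\label{key}
The union of the ideals $J_X$ is $J(a')$.
\end{proposition}

\begin{proof}
Let $O$ be an $I$-orbit which is open in $X$, and let $X'=X\setminus O$. The orbit $O$ contains a point $z_0=\dot wP_{x'}$ with $w\in\widetilde W$. Put $y=wx'$. Then $V_{z_0}=V_y$ and $D_{z_0}=D_y$. Also $R'_{z_0}=\Omega+V_y$, where $\Omega\subset\fh_y$ is the closure of the orbit of $\Ad(\dot w)e'$. Let $J_O$ be the ideal generated by the classes, in $\fu_y$, of the $T_0$-stable subvarieties $C\subset\Omega\cap\fu_y$. We shall show that
\begin{equation}\label{step}
J_X=J_{X'}+J_O .
\end{equation}

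This suffices. Indeed, by induction the union of the $J_X$ is then the sum of all the $J_O$. The algebra $\Ad(\dot w)^{-1}\fu_y$ is conjugate to $\fu_{x'}$ under the Weyl group of $H_{x'}$, so $J_O\subset J(a')$. Conversely, fix the linear part of $w$. Its translation part can be chosen so that all roots of $\fu_{x'}$ are positive at $w^{-1}o$, since their linear parts lie in an open half-space. Then $\Ad(\dot w)\fu_{x'}=\fu_y$. So every generator of $J(a')$ lies in some $J_O$.

Let us prove \eqref{step}. Let $\fq$ be the sum of the $\fL_\psi$ with $\psi>0$ and $\psi(y)<0$. Put $Q=\exp\fq$ and $\fv=(\fn\cap V_y)/\fk$. Then $u\mapsto uz_0$ is an isomorphism $Q\to O$, and $\bar\fn=\fq\oplus\fu_y\oplus\fv$. For $\eps\in\C$, define a $T_0$-equivariant map
$$
\Psi_\eps:Q\times\fu_y\times\fv\to\bar\fn,\qquad
\Psi_\eps(u,c,v)=\Ad(u)(c+v)+\eps\,(uD_yu^{-1}-D_y).
$$
For $\eps\ne0$ it is an isomorphism of varieties. Indeed, it is equivariant for the grading of $\fL_\psi$ by $\psi(o)$, which is positive on both sides. Its differential at the origin is $(\xi,c,v)\mapsto c+v-\eps D_y\xi$, and this is invertible because $D_y$ is invertible on $\fq$.

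The map $(u,c,v)\mapsto(uz_0,\Psi_0(u,c,v))$ identifies the part of $Z_X$ lying over $O$ with $Q\times(\Omega\cap\fu_y)\times\fv$. This is an equivariant vector bundle over $\Omega\cap\fu_y$. Let $Z_C$ be the closure in $Z_X$ of $Q\times C\times\fv$. By the localization sequence, $J_X$ is generated by $J_{X'}$ and the classes $\pi_*[Z_C]$, with $C$ irreducible. It remains to show that
\begin{equation}\label{cong}
\pi_*[Z_C]\equiv[C]\pmod{J_{X'}}.
\end{equation}

Consider the map
$$
Q\times C\times\fv\times\C\to X\times\bar\fn\times\C,\qquad
(u,c,v,\eps)\mapsto(uz_0,\Psi_\eps(u,c,v),\eps).
$$
Let $\cZ$ be the closure of its image, and $\cZ_\eps$ the fibre of $\cZ$ over $\eps$. The cycles $[\cZ_0]$ and $[\cZ_1]$ are equal in $A(X\times\bar\fn)$. We compute both.

Over $\eps\ne0$, the image projects isomorphically onto a closed subvariety of $\bar\fn\times\C^\times$. So it is already closed there. Hence $\pi$ maps $\cZ_1$ isomorphically onto $\Psi_1(Q\times C\times\fv)$. Since $\Psi_1$ is an equivariant isomorphism, $\pi_*[\cZ_1]=[C]$.

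The map above is a closed embedding into $O\times\bar\fn\times\C$. So $[\cZ_0]$ is the sum of $[Z_C]$ and a cycle lying over $X'$. Every point $(z,\gamma,\eps)$ of the image satisfies
$$
\gamma+\eps(D_y-D_z)\in R'_z .
$$
This condition is closed, so it holds on $\cZ$. At $\eps=0$ it says that $\cZ_0\subset Z_X$. Thus the remaining cycle lies in $Z_{X'}$, and \eqref{cong} follows.
\end{proof}

\subsection{} We prove (i)$\Rightarrow$(ii). Let $C\subset\fu_x$ be an orbital variety of the orbit of $e$. Then $C+V_x\subset\fn\cap R$. This set and all the $Y_X$ are defined over $\overline{\mathbb Q}$. Only countably many coordinates are involved, so we can choose $\gamma\in C+V_x$ generic over $\overline{\mathbb Q}$. The set $C+V_x$ is $t$-adically open in $\fL$ after replacing $C$ by any one of its points. Hence the discriminant does not vanish identically on it, and $\gamma$ is regular semisimple.

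By (i) and Lemma \ref{conj}, $\gamma\in R'_z$ for some $z$. So the image of $\gamma$ in $\bar\fn$ lies in $Y_X$ for some $X$. By genericity, $(C+V_x)/\fk\subset Y_X$. The class of $(C+V_x)/\fk$ in $\bar\fn$ is $[C]$. Since $Z_X\to Y_X$ is proper and surjective, $[C]\in J_X\subset J(a')$. The ideal $J(a')$ is $W_0$-stable, so (ii) holds.

The implication (ii)$\Rightarrow$(iii) follows from (F3).

\subsection{} We prove (iii)$\Rightarrow$(i). By Proposition \ref{key}, some $J_X$ has non-zero image in $H^*(\cB_e)$. Write $H=H_x$ and $B_H=H\cap I$. The variety
$$
\widetilde\cB_e=\{g\in H:\ \Ad(g^{-1})e\in\fu_x\}
$$
is a principal $B_H$-bundle over $\cB_e$. For $\gamma\in e+V_x$, the map $g\mapsto\Ad(g^{-1})\gamma$ is a $B_H$-equivariant map $\widetilde\cB_e\to\bar\fn$. If its image missed $Y_X$, the homomorphism $S\to H^*(\cB_e)$ would factor as
$$
S\to H^*_{T_0}(\bar\fn\setminus Y_X)=H^*_{B_H}(\bar\fn\setminus Y_X)\to H^*_{B_H}(\widetilde\cB_e)=H^*(\cB_e).
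$$
It would then kill $J_X$, contrary to the choice of $X$.

So $\Ad(H)Y_X$ contains $(e+V_x)/\fk$. This set is $H$-stable, and it is closed in $(\fh_x\oplus V_x)/\fk$ because $H/B_H$ is complete. Hence it contains $R/\fk$. Thus every element of $R$ is $\bG$-conjugate to an element of $R'$, which gives (i).

Finally, assume (ii). The ideal $J(a')$ begins in degree $b(a')$, where it equals the irreducible module $E(a')$. Therefore $b(a)\ge b(a')$, with equality if and only if $E(a)=E(a')$. Theorem \ref{t1} is proved.

\section{Proof of Theorem \ref{t2}}

\subsection{} The level is related to $\sigma_m$ through the Kostant section.

\begin{proposition}\label{kos}
An automorphism $a\in G\tau$ has level at most $m$ if and only if $a\preceq(\sigma_m,0)$.
\end{proposition}

\begin{proof}
We have $\sigma_m^m=1$, so $(\sigma_m,0)$ has level at most $m$. The regular semisimple perturbations of $a$ are $t$-adically dense among all its perturbations. This proves the ``if'' part.

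Conversely, let $\gamma\in\fL$ satisfy $\val f_i(\gamma)\ge d_i/m$ for all $i$. Take a $\tau$-fixed principal triple $(e_0,2\rho^\vee,f_0)$, and put $\mathcal S=e_0+\g^{f_0}$. By Kostant's theorem, $\mathcal S\to\g/\!\!/G$ is an isomorphism, and it commutes with $\tau$. So there is a unique point $\kappa$ of $\mathcal S$ over $\C((t^{1/r}))$ with $\chi(\kappa)=\chi(\gamma)$. By uniqueness, $\kappa\in\fL$.

The element
$$
\kappa'=t^{-1/m}\Ad(t^{\rho^\vee/m})\kappa
$$
is again a point of $\mathcal S$. Its invariants $t^{-d_i/m}f_i(\gamma)$ lie in $\C[[t^{1/m}]]$. The inverse of $\chi|_{\mathcal S}$ is polynomial, so $\kappa'\in\g[[t^{1/m}]]$. Hence $\kappa\in V_{\rho^\vee/m}$. Thus $\kappa$ corresponds to a perturbation of $(\sigma_m,0)$ with the same invariants as $\gamma$.
\end{proof}

\subsection{} Apply Theorem \ref{t1} with $a'=(\sigma_m,0)$, for which $J(a')=SE_m$. With Proposition \ref{kos}, this gives the criterion for the level and the inequality. It also shows that an extremal pair has $E(a)=E_m$.

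Conversely, let $E(a)\simeq E_m$. By (F2), $E(a)=E_m$ as subspaces of $S$. So $a$ has level at most $m$, and $\dim\g^a=d(m)$. Theorem \ref{t2} is proved.

\section{Classification: nilpotent elements}

\subsection{} In this section $\tau=1$, and $\fu$ is the nilradical of the fixed Borel subalgebra of $\g$. The modules $E(1,e)$ for different orbits are not isomorphic. So by Theorem \ref{t2}, the first assertion of Theorem \ref{t3} reduces to the following.

\begin{proposition}
There is a nilpotent $e\in\g$ with $E(1,e)=E_m$.
\end{proposition}

\begin{proof}
Consider the roots $\alpha$ with $m\mid\langle\rho,\alpha^\vee\rangle$. Let $W'$ be the group generated by their reflections, and $\Delta'$ the product of the positive ones. The number of roots of a given height is determined by the exponents, which are the same for the dual root system. Hence $\deg\Delta'=\deg\Delta_m$.

For $v\in W'$, the weight $v\rho-\rho$ is $m$ times an element of the root lattice. So the Weyl denominator formula at $\xi=\rho^\vee/m+\eta$ reads
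$$
\prod_{\alpha>0}2i\sin\pi\alpha(\xi)=
\sum_{w\in W/W'}\sgn(w)\,e^{2\pi i\langle w\rho,\rho^\vee\rangle/m}
\sum_{v\in W'}\sgn(v)\,e^{2\pi i\langle wv\rho,\eta\rangle}.
$$
Expand both sides in $\eta$. The lowest term on the left is a non-zero multiple of $\Delta_m$. The inner sum on the right is skew under $wW'w^{-1}$, so it is divisible by $w\Delta'$. As the degrees agree, $\Delta_m$ lies in the span of $W\Delta'$. This span is irreducible \cite[5.2.6]{gp}, so it equals $E_m$.

It is known that $\Delta'$ generates a Springer representation with trivial local system. We recall the uniform argument. The weight $\rho/m$ is dominant and regular, with integral Weyl group $W'$. So the simple module of highest weight $\rho/m-\rho$ has character $\sum_{v\in W'}\sgn(v)e^{v\rho/m}$ divided by the Weyl denominator \cite{jan}. The class of its associated cycle in $\fu$ is the lowest term of this numerator, a non-zero multiple of $\Delta'$. The components of the cycle are orbital varieties \cite{jos}. Thus $E_m$ meets the sum of the pairwise non-isomorphic irreducible modules $E(1,e)$, and it equals one of them.
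\end{proof}

\subsection{} We turn to the equivalences in Theorem \ref{t3}. The least valuation of $f_i$ on $e+t\g[[t]]$ is its order of vanishing at $e$. This order can only increase on the closure of the orbit. So the two forms of (ii) agree, and (i) implies (ii).

Assume (ii). Put $c=c(e)$; we may suppose that $c\ge2$. We use cyclic elements, as in \cite[\S9]{kl}. Grade the derived algebra of $\fl(e)$ by the eigenvalues of $\frac12\ad h$, and denote the pieces by $\fl_j$. Since $e$ is distinguished, $\dim\fl_0=\dim\fl_1$.

Reduce the grading modulo $c$. The pieces of degrees $0$ and $1$ become $\fl_0$ and $\fl_1\oplus\fl_{1-c}$. The nilpotent elements of the latter form finitely many orbits of the group of $\fl_0$ \cite{vin}. For dimension reasons they are not dense. The orbit of $e$ is dense in $\fl_1$, so $e+y$ is not nilpotent for some $y\in\fl_{1-c}$.

Now $e+ty$ is conjugate to $t^{1/c}(e+y)$. Hence $\val f_i(e+ty)=d_i/c$ for some $i$. By (ii), $c\le m$, which is (iii).

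\subsection{} Assume (iii). We may take $\fl(e)$ to be the Lie algebra of a standard Levi subgroup $L$, with $h\in\fa$ dominant for $L$. Let $M$ be the centralizer of $h$ in $L$. Let $Z$ be the connected centre of $L$, with Lie algebra $\fz$.

Choose a coweight $\mu$ with $\alpha(\mu)=\alpha(h)/2$ for all roots $\alpha$ of $L$, and put $s=\exp(2\pi i\mu/m)$. By (iii), $|\alpha(\mu)|<m$ for these roots. So the roots of $L$ that are trivial on $s$ are exactly the roots of $M$. The product of the positive roots of $\g^s$ therefore has the form
$$
\Delta_s=\Delta_M\,\beta_1\cdots\beta_l .
$$
Here $\Delta_M$ is the product of the positive roots of $M$, and the $\beta_j$ are not roots of $L$. Since $s^m=1$, Theorem \ref{t2} gives $\Delta_s\in SE_m$.

Suppose that $e\notin\overline{\cO_m}$. Then $g\mapsto\Ad(g^{-1})e$ maps $M$ to $\fu\setminus\overline{\cO_m}$. This map is equivariant for the right action of $T$ and invariant under the left action of $Z$. It induces
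$$
S\to H^*_T(\fu\setminus\overline{\cO_m})\to H^*_Z(M/T)=\C[\fz]\otimes H^*(M/T).
$$
The first arrow kills $E_m$, which is spanned by classes of subvarieties of $\overline{\cO_m}\cap\fu$. So the composite kills $\Delta_s$.

On the other hand, the composite sends a weight, up to signs, to the sum of its restriction to $\fz$ and its Chern class. It sends $\Delta_M$ to a non-zero class of top degree in $H^*(M/T)$. Hence it sends $\Delta_s$ to this class times $\pm\prod_j\beta_j|_\fz$, which is not zero. This contradiction proves (i), and with it Theorem \ref{t3}.

\subsection{} Let us deduce Corollary \ref{c2}. Let $\delta_i$ be the degree of the initial term of the restriction of $f_i$ to the Slodowy slice at $e$. By \cite[Theorem 2.1]{ppy} and the equality $\mathrm{ind}\,\g^e=n$ (see \cite[Theorem 1.1]{cm}),
$$
\sum_i\delta_i\le\tfrac12(\dim\g^e+n),
$$
and equality implies that the initial terms are algebraically independent.

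For $e\in\cO_m$, the right side equals $\sum_i\lceil d_i/m\rceil$. The order of $f_i$ at $e$ is at most $\delta_i$, and by Theorem \ref{t3} it is at least $\lceil d_i/m\rceil$. So all these inequalities are equalities. By \cite[Theorem 1.5]{cm}, algebraic independence of the initial terms gives the polynomiality and the freeness.

\section{Mixed elements and positive characteristic}

\subsection{} We prove Corollary \ref{c1}. Let $\sigma=\tau\exp(2\pi ix)$ with $x$ in the closed standard alcove. The simple affine roots satisfy $\sum a_i\psi_i=1/r$, with $a_0=1$. Their linear parts generate the character lattice $\Lambda$ of $T_0$, subject to the one corresponding relation.

The simple roots of $H$ come from the $\psi_i$ vanishing at $x$. Let $\Lambda_H$ be their span. The torsion of $\Lambda/\Lambda_H$ has order $\gcd\{a_i:\psi_i(x)\ne0\}$. This number divides $k$, because the $k\psi_i(x)$ are integers and $\sum a_ik\psi_i(x)=k/r$.

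Since $q$ is prime to $k$, the height function $\hgt_H:\Lambda_H\to\Z/q\Z$ extends to $\Lambda$. The extension defines $s\in T_0$ with $s^q=1$. Both $\sigma$ and $s$ are powers of $\sigma s$. So the roots of $\g^{\sigma s}$ are the roots of $H$ whose height in $H$ is divisible by $q$.

Apply Theorem \ref{t3} to the simple factors of $H$. We obtain a nilpotent $e_q\in\g^\sigma$ with $e\in\overline{\Ad(H)e_q}$. Its Springer representation is generated by the product of the positive roots of $\g^{\sigma s}$. Thus $E(\sigma,e_q)=E(\sigma s,0)$. By Theorem \ref{t1} and Proposition \ref{kos},
$$
(\sigma,e)\preceq(\sigma,e_q)\preceq(\sigma s,0)\preceq(\sigma_{kq},0).
$$
Corollary \ref{c1} now follows from Theorem \ref{t2}.

\subsection{} Let $H_F$ be a connected reductive group over $F$, and $H$ the complex group with the same root datum. Lusztig defined surjective maps $\Phi_p$ and $\Phi_0$ from the conjugacy classes $C$ of their Weyl group to the unipotent classes of $H_F$ and of $H$. Let $c(C)$ be the largest order of an eigenvalue of an element of $C$. We identify the unipotent classes of $H$ with nilpotent orbits, and use three known properties.
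\begin{itemize}
\item[(L1)] The maps are compatible with the inclusion of Levi subgroups. If $C$ is elliptic, that is, has no eigenvalue $1$ on the span of the roots, then $\Phi_p(C)$ meets the Bruhat cell $BwB$ for every $w$ of minimal length in $C$ \cite[0.4 and \S4]{l1}, \cite{l3}.
\item[(L2)] One has $\dim\Phi_p(C)\le\dim\Phi_0(C)$. If equality holds, the two classes have the same Springer representation \cite[0.4, 3.1, 3.7]{l2}.
\item[(L3)] If $e\in\Phi_0(C)$, then $c(e)=c(C)$ \cite[\S3]{syz}, \cite{yun}.
\end{itemize}

\begin{lemma}\label{geo}
If $u\in\Phi_p(C)$ and $u^q=1$, then $c(C)\le q$.
\end{lemma}

\begin{proof}
By (L1), we may pass to a Levi subgroup and assume that $C$ is elliptic. Put $c=c(C)$. The case $c=1$ is trivial. If $c=2$, then $u\ne1$ by (L1), so $q\ge2$.

Let $c\ge3$ and $\theta=2\pi/c$. This is the smallest rotation angle of $w\in C$. Let $U_w$ be the real subspace on which $w$ rotates by $\theta$. By \cite[Proposition 1.2]{hn}, we can choose $w$ of minimal length so that the closed fundamental chamber contains a unit vector $v\in U_w$ with the following property: every root hyperplane containing $v$ contains $U_w$. By (L1), after conjugation $u\in\dot wB$.

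Consider the spherical building with its standard metric. The element $u$ agrees with $w$ on the closed fundamental chamber. In the standard apartment, let $\delta$ be the great circle with
$$
\delta(0)=v,\qquad w\delta(s)=\delta(s+\theta).
$$
For small $|s|$, the point $\delta(s)$ lies in the same facet as $v$. Hence $u\delta(s)=\delta(s+\theta)$ for such $s$.

It follows that the arcs $u^j\delta([0,\theta])$, $0\le j<q$, join to form a closed local geodesic of length $q\theta$. A spherical building is a CAT(1) space, so it has no closed local geodesic shorter than $2\pi$ \cite[II.1, II.10A]{bh}. Thus $q\ge c$.
\end{proof}

\subsection{} We prove Theorem \ref{t4}. Suppose first that $g^m=1$. Write $m=kq$, where $q$ is a power of $p$ and $p\nmid k$. Then $s^k=1$ and $u^q=1$. Since $p\nmid r$, we may assume that $s=\tau s_0$ with $s_0\in T_0(F)$, and $u$ lies in the connected centralizer $H_F$ of $s$ \cite[\S\S7--9]{ste}.

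Identify the $k$-th roots of unity in $F$ and in $\C$. This turns $s$ into an element $\sigma\in\tau T_0$ with $\sigma^k=1$, whose connected centralizer $H$ has the same root datum as $H_F$. Choose $C$ with $u\in\Phi_p(C)$, and let $e\in\Phi_0(C)$. By Lemma \ref{geo} and (L3), $c(e)\le q$. Put $a=(\sigma,e)$. By (L2) and Corollary \ref{c1},
\begin{equation}\label{last}
\dim Z(g)=\dim Z_{H_F}(u)\ge\dim\g^a\ge d(m).
\end{equation}

Suppose next that $g$ is unipotent and lies in a Levi subgroup $L$ as in the theorem. By (L1), $g\in\Phi_p(C)$ for a class $C$ meeting the Weyl group of $L$. The order of an eigenvalue of $C$ divides one of the degrees of that group, so $c(C)\le m$. Let $e\in\Phi_0(C)$ and $a=(1,e)$. Then \eqref{last} holds by (L2), (L3) and Theorem \ref{t3}.

In both cases, if $\dim Z(g)=d(m)$, then both inequalities in \eqref{last} are equalities. By (L2) and Theorem \ref{t2}, $E(g)\simeq E(a)=E_m$. Conversely, $\dim Z(g)=\dim\fa+2b$, where $b$ is the lowest degree of $S$ in which $E(g)$ occurs \cite{lstr}. So $E(g)\simeq E_m$ gives $\dim Z(g)=d(m)$. The last assertion of the theorem follows from the injectivity of the Springer correspondence.

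\end{document}
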